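# Statistical hyperbolicity of Teichmüller space from the length–area inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azemar, Gadre and Jeffreys proved that Teichmüller space is statistically hyperbolic for the harmonic measure of a non-elementary random walk with finite first moment. We give a short proof whose only geometric estimate is one application of the Cauchy–Schwarz inequality. The proof needs no moment assumption.

## 1. Introduction

Let $S$ be an oriented surface of finite type, and let $(\mathcal T,d)$ be its Teichmüller space with the Teichmüller metric. Fix any $x\in\mathcal T$. Each projective measured foliation $\xi\in\mathrm{PMF}$ determines a unit-speed Teichmüller ray $\gamma_\xi$ from $x$, whose vertical foliation lies in the class $\xi$.

A probability measure $\nu$ on $\mathrm{PMF}$ therefore induces a measure on the sphere of radius $r$ about $x$, through the map $\xi\mapsto\gamma_\xi(r)$. Following Duchin, Lelièvre and Mooney [DLM], we call $\mathcal T$ *statistically hyperbolic* for $\nu$ if

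$$
\lim_{r\to\infty}\frac1r\iint d\big(\gamma_\xi(r),\gamma_\eta(r)\big)\,d\nu(\xi)\,d\nu(\eta)=2. \tag{1}
$$

A subgroup of the mapping class group $\mathrm{Mod}(S)$ is *non-elementary* if it contains two pseudo-Anosov elements with distinct axes. Equivalently, it contains two pseudo-Anosov elements with no common fixed point in $\mathrm{PMF}$ [MP].

**Theorem 1.** *Let $\mu$ be a probability measure on $\mathrm{Mod}(S)$ whose support generates a non-elementary subgroup, and let $\nu$ be the harmonic measure of the $\mu$-random walk. For $\nu\times\nu$-almost every $(\xi,\eta)$ there is a constant $C(\xi,\eta)<\infty$ such that*

$$
2r-C(\xi,\eta)\le d\big(\gamma_\xi(r),\gamma_\eta(r)\big)\le 2r\qquad\text{for all } r\ge0 .
$$

*Consequently $\mathcal T$ is statistically hyperbolic for $\nu$.*

### Previous results

Dowdall, Duchin and Masur [DDM] proved statistical hyperbolicity for several measures of Lebesgue class. They reduced it to two properties of typical rays, thickness and separation. The reduction uses a thin-triangle theorem for partially thick geodesics, proved with subsurface projections.

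Azemar, Gadre and Jeffreys [AGJ, Theorem 1.1] proved (1) for harmonic measure, under the additional assumption $\sum_g\mu(g)\,d(x,gx)<\infty$. They verify thickness and separation and then apply the reduction of [DDM]. The verification uses ergodic theorems for bi-infinite sample paths, Masur's theorem on asymptotic rays, the hyperbolicity of the curve complex, and the drift and shadow estimates of Maher and Tiozzo [MT]. Theirs is the only earlier proof I know of.

### What is new

The proof below uses none of those tools. It treats all surfaces at once, including those with $\mathcal T=\mathbb H^2$. It removes the moment assumption, and it shows that the defect $2r-d(\gamma_\xi(r),\gamma_\eta(r))$ is almost surely bounded.

The idea is that intersection number bounds Teichmüller distance from below. Along a ray, the vertical foliation is multiplied by $e^r$. Along two rays, the intersection number of the vertical foliations is therefore multiplied by $e^{2r}$. If it is nonzero, the distance is at least $2r-O(1)$.

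The link between intersection number and distance is known. Lemma 2 below also follows from Minsky's inequality [Min] and Kerckhoff's results on extremal length [K]. Ivanov [I] showed that rays with intersecting vertical foliations diverge. Miyachi [Miy, Corollary 1] showed that the Gromov product extends continuously to the Gardiner–Masur compactification, and expressed it on $\mathrm{PMF}$ through the intersection number. These works suggested the present argument, but we do not use their results: we prove Lemma 2 directly by Grötzsch's length–area method. Our contribution is the observation that this elementary inequality suffices for statistical hyperbolicity.

Section 2 recalls the standard background, and Section 3 contains the whole proof. Section 4 contains two complements that are not needed for Theorem 1.

## 2. Background

**Measured foliations** (see [FLP], [R]). A *curve* is an isotopy class of essential, non-peripheral simple closed curves. Let $\mathrm{MF}$ be the space of nonzero measured foliations, so that $\mathrm{PMF}=\mathrm{MF}/\mathbb R_{>0}$. The weighted curves $w\alpha$, with $w>0$, are dense in $\mathrm{MF}$.

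The intersection number $i$ is continuous and symmetric on $\mathrm{MF}\times\mathrm{MF}$, and homogeneous of degree one in each variable. For a curve $\alpha$, the number $i(\alpha,F)$ is the infimum of the $F$-transverse measures of the representatives of $\alpha$.

Call $F$ *filling* if $i(F,\alpha)>0$ for every curve $\alpha$. If $F$ is filling, then $i(F,G)=0$ exactly when $G$ is topologically equivalent to $F$, and such a $G$ is again filling. A filling foliation is *uniquely ergodic* if its transverse measure is unique up to scale. Thus

$$
F\text{ uniquely ergodic and } i(F,G)=0\quad\Longrightarrow\quad [G]=[F]. \tag{2}
$$

**The metric** (see [G]). We have $d(X,Y)=\frac12\log K$, where $K$ is the dilatation of the Teichmüller map $X\to Y$. This map is a homeomorphism that respects the markings and is a diffeomorphism away from finitely many points. The metric in [AGJ] is $2d$, which makes no difference to (1).

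**Rays** (see [G], [HM]). Let $Q^1(X)$ be the set of unit-area holomorphic quadratic differentials on $X$, with at most simple poles at the marked points. Each $q\in Q^1(X)$ defines a singular flat metric in the conformal class of $X$, with local Euclidean coordinates $(u,v)$. Its vertical foliation $V(q)$ has leaves $u=\text{const}$ and transverse measure $|du|$.

The map $V$ is continuous, and by the Hubbard–Masur theorem $q\mapsto[V(q)]$ is a homeomorphism $Q^1(X)\to\mathrm{PMF}$. If $V(q)=w\alpha$, then the complement of finitely many vertical segments in $X$ is a single flat cylinder of width $w$, swept out by closed vertical leaves in the class $\alpha$.

For $\xi\in\mathrm{PMF}$, let $q_\xi\in Q^1(x)$ be the corresponding differential, and put $F_\xi=V(q_\xi)$. Replacing its coordinates $(u,v)$ by $(e^ru,e^{-r}v)$ defines the point $\gamma_\xi(r)$, which depends continuously on $(\xi,r)$. The new coordinates also define a differential

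$$
q_{\xi,r}\in Q^1\big(\gamma_\xi(r)\big)\qquad\text{with}\qquad V(q_{\xi,r})=e^rF_\xi. \tag{3}
$$

**Harmonic measure.** As in [AGJ], the measure $\nu$ is supplied by the following theorem, which has no moment hypothesis.

**Theorem** (Kaimanovich–Masur [KM, Theorem 2.2.4]). *Let $\mu$ be as in Theorem 1, and let $g_1,g_2,\dots$ be independent with law $\mu$. Then $g_1\cdots g_nx$ converges almost surely to a point of $\mathrm{PMF}$. The law $\nu$ of the limit is the unique $\mu$-stationary probability measure on $\mathrm{PMF}$. It has no atoms and is concentrated on uniquely ergodic foliations.*

Here *stationary* means that $\nu(P)=\sum_g\mu(g)\,\nu(g^{-1}P)$ for every Borel set $P$.

## 3. The proof

**Lemma 2.** *For all $X,Y\in\mathcal T$, $p\in Q^1(X)$ and $q\in Q^1(Y)$,*

$$
i\big(V(p),V(q)\big)\le e^{d(X,Y)}.
$$

*Proof.* The left side is continuous in $p$, and the differentials whose vertical foliation is a weighted curve are dense in $Q^1(X)$. So we may assume that $V(p)=w\alpha$. Up to a null set, $X$ is then a flat cylinder $(0,w)\times(\mathbb R/\ell\mathbb Z)$ with coordinates $(u,v)$. Each circle $u=\text{const}$ lies in the class $\alpha$.

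Let $f\colon X\to Y$ be the Teichmüller map, with dilatation $K=e^{2d(X,Y)}$. Measure lengths and areas in the flat metrics of $p$ and $q$, and let $J_f$ be the Jacobian. By the definition of dilatation, $|\partial_vf|^2\le KJ_f$ away from finitely many points.

The image of each circle lies in the class $\alpha$, and its $V(q)$-transverse measure is at most its length. Hence, for all but finitely many $u$,

$$
i\big(\alpha,V(q)\big)\le\int_0^\ell|\partial_vf(u,v)|\,dv .
$$

Integrate over $u\in(0,w)$ and apply Cauchy–Schwarz. Both surfaces have area one, so

$$
i\big(w\alpha,V(q)\big)\le\int_X|\partial_vf|\le\Big(\int_X|\partial_vf|^2\Big)^{1/2}\le\Big(K\int_XJ_f\Big)^{1/2}=\sqrt K. \qquad\blacksquare
$$

*Proof of Theorem 1.* Apply Lemma 2 to $q_{\xi,r}$ and $q_{\eta,r}$. By (3), their vertical foliations have intersection number $e^{2r}\,i(F_\xi,F_\eta)$. Taking logarithms, and using the triangle inequality for the upper bound, we get

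$$
2r+\log i(F_\xi,F_\eta)\ \le\ d\big(\gamma_\xi(r),\gamma_\eta(r)\big)\ \le\ 2r. \tag{4}
$$

For almost every pair $(\xi,\eta)$, the foliation $F_\xi$ is uniquely ergodic. Also $\eta\ne\xi$ almost surely, because $\nu$ has no atoms. So (2) gives

$$
i(F_\xi,F_\eta)>0\qquad\text{for }\nu\times\nu\text{-almost every }(\xi,\eta). \tag{5}
$$

This proves the first assertion, with $C(\xi,\eta)=-\log i(F_\xi,F_\eta)$. The functions $\frac1r\,d(\gamma_\xi(r),\gamma_\eta(r))$ therefore converge to $2$ almost everywhere. They take values in $[0,2]$, so (1) follows by bounded convergence. $\blacksquare$

**Remark.** The proof gives (1) for every probability measure satisfying (5), and in particular for every non-atomic measure concentrated on uniquely ergodic foliations. For each $q$, the foliation $V(e^{\sqrt{-1}\,\theta}q)$ is uniquely ergodic for almost every $\theta$ [KMS]. So the same proof covers every probability measure of Lebesgue class on $Q^1(x)$; compare [DDM, Theorem C].

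## 4. Complements

### 4.1. Stationarity alone implies (5)

We deduced (5) from the Kaimanovich–Masur theorem, which is needed in any case to define $\nu$. The deep part of that theorem is almost sure unique ergodicity, and our argument does not depend on it. To show this, we prove (5) directly from stationarity. The method is the elementary partition argument of [KM], which rests on a standard maximum principle.

**Lemma 3.** *Let a countable group $\Gamma$ act by homeomorphisms on a space $B$. Let $\mu$ be a probability measure whose support generates $\Gamma$ as a group, and let $\nu$ be a $\mu$-stationary probability measure on $B$. Suppose that $B$ has a $\Gamma$-invariant partition into Borel pieces, and that no piece has a finite $\Gamma$-orbit. Then every piece is $\nu$-null.*

*Proof.* Otherwise the pieces of maximal measure form a finite nonempty family $\mathcal M$. For $P\in\mathcal M$, the identity $\nu(P)=\sum_g\mu(g)\,\nu(g^{-1}P)$ forces $g^{-1}P\in\mathcal M$ for every $g\in\operatorname{supp}\mu$. Each such $g$ therefore permutes $\mathcal M$, and hence so does $\Gamma$. This gives a finite orbit, a contradiction. $\blacksquare$

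We use two more standard facts about foliations (see [FLP], [MP]).

- The set of curves $A(G)=\{\alpha: i(G,\alpha)=0\}$ takes only countably many values as $G$ varies. Indeed, it is determined by the isotopy classes of the finitely many annuli and subsurfaces that support the components of $G$.
- A pseudo-Anosov element has exactly two fixed points in $\mathrm{PMF}$. Both are uniquely ergodic, and every forward orbit converges to one of them.

For $F\in\mathrm{MF}$, let $Z(F)$ be the closed set $\{[G]\in\mathrm{PMF}: i(F,G)=0\}$.

**Proposition 4.** *Suppose that the support of $\mu$ generates a non-elementary subgroup $\Gamma$ of $\mathrm{Mod}(S)$. Then every $\mu$-stationary probability measure $\nu$ on $\mathrm{PMF}$ satisfies $\nu(Z(F))=0$ for all $F\in\mathrm{MF}$. By Fubini's theorem, it satisfies (5).*

*Proof.* Partition $\mathrm{PMF}$ as follows. If $G$ is filling, the piece containing $[G]$ is its topological equivalence class $Z(G)$. Otherwise the piece is $\{[G']:A(G')=A(G)\}$. This partition is invariant, and its pieces are Borel. Each piece $P$ lies in some $Z(H)$: take $H=G$ in the first case, and any $H\in A(G)$ in the second.

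Suppose that $P$ has a finite orbit, and let $g\in\Gamma$ be pseudo-Anosov. Some positive power of $g$ preserves $P$, so the closure of $P$ contains a fixed point of $g$. That point is uniquely ergodic and lies in $Z(H)$, so by (2) it equals $[H]$. Thus every pseudo-Anosov element of $\Gamma$ fixes $[H]$, which is impossible since $\Gamma$ is non-elementary. By Lemma 3, every piece is null.

The non-filling foliations make up countably many pieces. The filling foliations in $Z(F)$ are all topologically equivalent to $F$, so they lie in at most one further piece. Hence $\nu(Z(F))=0$. $\blacksquare$

### 4.2. Real hyperbolic space

The same scheme proves [AGJ, Theorem 1.2], again with no moment assumption, and for any discrete group in place of a lattice.

**Proposition 5.** *Let $\mu$ be a probability measure on a discrete subgroup of $\mathrm{Isom}(\mathbb H^n)$, where $n\ge2$. Suppose that the group $\Gamma$ generated by its support contains two loxodromic elements with distinct axes. Then $\mathbb H^n$ is statistically hyperbolic for every $\mu$-stationary probability measure $\nu$ on $\partial\mathbb H^n$, and in particular for the harmonic measure.*

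*Proof.* In a discrete group, two loxodromic elements with distinct axes have no common fixed point. A point with finite orbit would be fixed by a positive power of each, so $\Gamma$ has no finite orbit in $\partial\mathbb H^n$. Lemma 3, applied to the partition into points, shows that $\nu$ has no atoms.

Two independent $\nu$-random rays from any base point therefore almost surely make an angle $\theta\in(0,\pi]$. The distance $D_r$ between their points at time $r$ satisfies

$$
\sinh(D_r/2)=\sin(\theta/2)\,\sinh r .
$$

Hence $D_r/r\to2$ almost surely, and bounded convergence finishes the proof. $\blacksquare$
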